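\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{QED-like amplitudes without extra terms for the hadronic production of doubly heavy mesons and baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generators BCVEGPY and GENXICC reduce the 36 diagrams of $gg\to c\bar c\,b\bar b$ to nine basic diagrams subject to two constraints. For massive quarks that reduction uses extra terms taken from the four-gluon vertex. We show that four basic diagrams suffice, that all four are ordinary QED diagrams, and that no extra term is needed. We also extend the reduction beyond this process. For any number of gluons, any helicities and two or more massive quark lines, we prove a closed formula that reconstructs all emission from a line joining the quarks out of amplitudes in which that line is contracted to a point. The formula has gauge-invariant building blocks and only physical denominators. As a consequence, every four-quark tree amplitude is an explicit sum of products of two colour-singlet currents.
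\end{abstract}

\section{Introduction}

Hadrons with two heavy quarks allow the short-distance and long-distance parts of QCD to be separated within nonrelativistic QCD [1]. Their hadronic production is simulated by BCVEGPY and GENXICC [2--4], and BCVEGPY still underlies current predictions for the $B_c$ family [5]. As reviewed by Wu [4], the generators rewrite gluon self-couplings as QED-like diagrams. This leaves nine basic diagrams, or seven after two constraints are used. Some of them are extra terms that are not QED diagrams, and the construction is tied to one subprocess.

Process-independent generators now exist [6,7], and much has been learned about relations among amplitudes. The Bern--Carrasco--Johansson (BCJ) relations [8,9] hold for massive quarks [10,11]. They have been traced to the radiation symmetry of gauge theories and to the field equations [12--15]. For two quark lines and $n$ gluons they give the basis of $(n+1)!$ amplitudes of Ref.~[10], which still contains emission from the exchanged gluon. All-multiplicity closed formulas with four massive quarks are known for gluons of identical helicity, in two families of colour orderings [16]. Form factors of a colour-singlet current have been related to amplitudes with a massive coloured particle [17,18].

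In this paper we obtain two results which, to our knowledge, are new. The first, Eqs.~(\ref{main}) and (\ref{fact}), removes emission from internal lines for all multiplicities, helicities and orderings. The second, Eqs.~(\ref{E})--(\ref{F}), concerns the dominant gluon fusion subprocess and lowers the number of basic diagrams from seven to four. We use $B_c$ production as the example. The baryon channels need the same amplitudes.

\section{Reduction of the hard amplitude for the hadronic production}

For gluon fusion the cross section factorizes as
\begin{equation}
d\sigma=\int dx_1dx_2\,f_g(x_1,\mu_F)f_g(x_2,\mu_F)\sum_{X}d\hat\sigma_{gg\to(c\bar b)[X]\,b\bar c}\;\langle{\cal O}_X\rangle ,
\end{equation}
where $X$ labels the Fock states. Each $d\hat\sigma$ follows by projection from an amplitude with on-shell quarks, and this amplitude is our subject.

All momenta are outgoing. A list of distinct particles is called a word. For a word $w$, we write $|w|$ for its length, $\tilde w$ for its reverse and $K_w$ for its total momentum. The shuffle $u\sh v$ is the sum of all interleavings of $u$ and $v$. A sum over $w=uv$ runs over all cuts of $w$, with empty parts allowed. Functions of words are extended linearly. Every identity below is rational, so it is enough to prove it for generic momenta.

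\subsection{The main idea and the reduction formula}

Consider a tree amplitude with $n$ gluons and at least two quark lines of distinct flavours. Identical flavours follow by antisymmetrization. We call a diagram without external gluons a \emph{skeleton}. In the background-field method [19], the amplitude is the part linear in each gluon of the sum of skeletons, evaluated in the classical field [20,21]
\begin{equation}
A_\mu=\sum_wB_\mu(w)\,\tau_w,\qquad \tau_j=t_j\,e^{ik_j\cdot x},\qquad \tau_w=\tau_{w_1}\tau_{w_2}\cdots .
\end{equation}
Here $t_j$ is a colour matrix, $B(w)$ is the Berends--Giele current, and $B(j)=\ep_j$. We absorb the coupling and set $P_\mu=i\partial_\mu$, $\Pi_\mu=P_\mu-A_\mu$ and ${\cal F}_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. Then $[\Pi^\mu,{\cal F}_{\mu\nu}]=0$, and the external quarks obey $(\slashed\Pi-m)\psi=0$.

In the background Feynman gauge each internal line of a skeleton carries a factor $(H-m^2)^{-1}$. For a quark, $H=\slashed\Pi^2$ and there is also a numerator $\slashed\Pi+m$. For a gluon, $H_{\mu\nu}=\Pi^2g_{\mu\nu}+2{\cal F}_{\mu\nu}$ and $m=0$. To \emph{contract} a line means to replace $(H-m^2)^{-1}$ by $1$. Contraction preserves gauge invariance for the external gluons.

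Let $F$ denote the colour-ordered amplitudes of a skeleton, some of whose lines may already be contracted. They are the coefficients of single traces when all particles are in the adjoint representation of $U(N)$. The amplitude for physical quarks is a known combination of them [10,22]. Fix an uncontracted internal line of mass $m$, and let $C$ denote the amplitudes after it is contracted.

This line divides the external quarks and antiquarks into two groups. Both $F$ and $C$ vanish if the groups are interleaved in the cyclic order. The Kleiss--Kuijf relation [23],
\[
F(\ell R\ell'w)=(-1)^{|w|}F\big(\ell\,(R\sh\tilde w)\,\ell'\big),
\]
brings every other ordering to the form $\alpha\beta\gamma$. Here $\beta$ contains only gluons. The block $\alpha$ contains the first group, possibly with gluons, and begins and ends with members of that group. The block $\gamma$ does the same for the second group.

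For a gluon word $\lambda=1\,2\cdots h$ and a number $\omega$, define $G_\emptyset=1$ and
\begin{equation}
G_\lambda(\omega)\,\alpha=\sum_\sigma\sigma\prod_{j=1}^h\phi_j,\qquad
\phi_j=\frac{y_j+\eta^+_{j-1}\zeta_{j-1}-\eta^-_j\zeta_j}{\zeta_{j-1}},\qquad
\zeta_j=K^2_{\alpha1\cdots j}-\omega .\label{G}
\end{equation}
The symbols have the following meaning.
\begin{itemize}
\item $\sigma$ runs over all insertions of the gluons of $\lambda$, in any order, between the first and last letters of $\alpha$.
\item $y_j$ is $2k_j$ dotted into the total momentum of those letters of $\alpha,1,\dots,j-1$ that precede $j$ in $\sigma$.
\item $\eta_j^+=1$ if $j$ precedes $j+1$ in $\sigma$, and $\eta_j^-=1$ if $j$ follows $j+1$. Otherwise they vanish, in particular for $j=0$ and $j=h$.
\end{itemize}
We write $G'$ for the mirror image of $G$, in which all words are read from right to left.

The general result is
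\begin{equation}
\boxed{\;F(\alpha\beta\gamma)=\sum_{\beta=\lambda\rho}\frac{C\big([G_\lambda(m^2)\alpha]\,\rho\,\gamma\big)}{K^2_{\alpha\lambda}-m^2}\;}\label{main}
\end{equation}
The coefficients are independent of all spins, and every denominator is a propagator of the chosen line. Applied to each internal line in turn, Eq.~(\ref{main}) reduces any skeleton to a single local vertex. An equivalent form is
\begin{equation}
F(\alpha\beta\gamma)=\sum_{\beta=\lambda\rho}\left.\frac{C\big([G_\lambda(\omega)\alpha]\,[G'_\rho(\omega)\gamma]\big)}{\omega-m^2}\right|_{\omega=K^2_{\alpha\lambda}} .\label{fact}
\end{equation}

For two quark lines there is only one skeleton. Each amplitude $C$ in Eq.~(\ref{fact}) is then the product of two colour-ordered currents for $\gamma^*\to Q\bar Q+{\rm gluons}$. Hence the $(n+1)!$ photon-exchange amplitudes determine the full QCD amplitude.

The product in Eq.~(\ref{G}) extends the coefficient of the minimal-basis expansion [8,9] to a free parameter $\omega$. Setting $\omega=m^2$ is what keeps the differences of virtualities, present in Eq.~(\ref{fact}), out of the denominators of Eq.~(\ref{main}).

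\subsection{Derivation of the reduction formula}

\emph{The first point} is that each skeleton, contracted or not, obeys the fundamental BCJ relation for every gluon $i$:
\begin{equation}
F\big((i\circ Q)\,\ell'\big)=0,\qquad i\circ Q=\sum_{Q=Q_1Q_2}2k_i\cdot K_{Q_1}\;Q_1\,i\,Q_2 .\label{fund}
\end{equation}
Here $\ell'$ is a fixed quark or antiquark and $Q$ orders the remaining particles. For complete amplitudes this is known [11,13]. We need it for contracted skeletons too, and obtain it by adapting the radiation symmetry of Refs.~[12,13].

Give each quark a factor $\tau$ as well. All couplings are commutators, so the skeleton equals $\int d^4x\,{\rm tr}(L\tau_{\ell'})$ with a Lie polynomial $L=\sum_QF(Q\ell')\tau_Q$. In particular $F((u\sh v)\ell')=0$ for nonempty $u,v$.

Only three properties of $\tau_i$ are used in reaching this form: $[P_\mu,\tau_i]=-k_{i\mu}\tau_i$, its action on products is a derivation, and this action vanishes under $\int{\rm tr}$. Write $k=k_i$, $\ep=\ep_i$ and $\theta=e^{ik\cdot x}$. The operator $2\theta\,k\cdot P$ has the same three properties, so we may substitute it for $\tau_i$. Then
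\[
\tau_{Q_1}\tau_i\tau_{Q_2}\to2\theta\,k\cdot(P+K_{Q_1})\,\tau_{Q_1Q_2}.
\]
The terms with $P$ sum to a shuffle and drop out, leaving $L\to\theta\sum_QF((i\circ Q)\ell')\tau_Q$. Traces are independent at large $N$. It therefore suffices to show that the substitution makes the skeleton vanish.

The substitution defines a first-order variation $\delta_1$ of the quark wave functions and of the background formed by the other gluons. It solves the linearized field equations. Compare it with
\begin{equation}
\begin{gathered}
\delta_2\Pi_\mu=[\xi,\Pi_\mu]+\Lambda_\mu{}^\nu\Pi_\nu,\qquad \delta_2\Phi=(\xi+\Sigma)\Phi,\\
\xi=-2\theta\,\ep\cdot P,\qquad \Lambda_{\mu\nu}=2\theta\,(k_\mu\ep_\nu-\ep_\mu k_\nu).
\end{gathered}
\end{equation}
Here $\Phi$ is any field and $\Sigma$ represents $\Lambda$ on it. Thus $\Sigma=\Lambda$ for a vector and $\Sigma=\theta\slashed k\slashed\ep$ for a spinor.

The operator $\xi$ is a divergence-free vector field, so it preserves the field equations and the integrated vertices. For the part containing $\Lambda$, we have
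\[
[\Pi_\mu,\Lambda]=-k_\mu\Lambda,\quad k^\mu\Lambda_{\mu\nu}=0,\quad k_\nu\Lambda_{\mu\rho}-k_\mu\Lambda_{\nu\rho}=\Lambda_{\mu\nu}k_\rho,\quad \slashed k\,\Sigma=0 .
\]
In matrix notation for the Lorentz indices, these give
\begin{equation}
\delta\slashed\Pi=[\Sigma,\slashed\Pi],\qquad \delta(\Pi^2)=0,\qquad \delta{\cal F}=[\Lambda,{\cal F}]+\Lambda\,k\cdot\Pi,\qquad[\Lambda,\Pi^2]=2\Lambda\,k\cdot\Pi .
\end{equation}
Hence $\delta H=[\Sigma,H]$ for both kinds of line, and the Dirac equation is preserved. So is the Yang--Mills equation, since its two non-covariant terms $\mp k^\mu\Lambda_\nu{}^\rho{\cal F}_{\mu\rho}$ cancel.

Vertices without derivatives are invariant. The cubic vertex of the internal gluon field ${\cal Q}$ changes by a multiple of $k_\mu\Lambda_{\nu\rho}\,{\rm tr}({\cal Q}^\rho[{\cal Q}^\mu,{\cal Q}^\nu])$, which vanishes by antisymmetry. Thus $\delta_2$ annihilates every skeleton, whichever of its lines are contracted.

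Both $\delta_1\Pi_\mu$ and $\delta_2\Pi_\mu$ equal $-2\theta\ep_\mu k\cdot P$ plus ordinary colour matrices. Their difference is therefore an ordinary linearized gauge field $a_\mu$, whose modes have off-shell momenta $K=k+K_w$ with $w\neq\emptyset$. At the lowest order in the $\tau$'s it obeys $K^2a_\mu=K_\mu\,K\cdot a$ and is pure gauge. Subtracting that gauge transformation and iterating shows that all of $a_\mu$ is pure gauge. The remaining difference of the quark wave functions solves the homogeneous Dirac equation with only off-shell modes, so it vanishes order by order. Hence $\delta_1-\delta_2$ is a gauge transformation, which proves Eq.~(\ref{fund}).

\emph{The second point} is the relation for a whole gluon word $w$,
\begin{equation}
\sum_{\sigma\in w\sh R}\Big(\sum_{i\in w}2k_i\cdot X_i\Big)F(\ell\sigma\ell')=0 ,\label{gen}
\end{equation}
where $X_i$ is the total momentum preceding $i$. For pure gluon amplitudes it is known to follow from the fundamental relations [9,24]. We give a proof, in the spirit of Ref.~[25], that uses Eq.~(\ref{fund}) for gluons only.

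Define $u*v$ by weighting each word of $u\sh v$ with $e^{2\hbar k_i\cdot k_j}$ for every pair $i\in u$, $j\in v$ in which $j$ comes first. Write $u*v=u\sh v+\hbar\,u\circ v+O(\hbar^2)$, in agreement with Eq.~(\ref{fund}). The product $*$ is associative, so $\{u,v\}=u\circ v-v\circ u$ obeys the Jacobi and Leibniz identities. By the latter, a bracket with a shuffle is again a sum of shuffles. Modulo shuffles, $\{u,v\}=2\,u\circ v$.

For a nonempty gluon word $w$,
\begin{equation}
\sum_{w=uv}(-1)^{|u|}e^{\hbar K_v^2}\,v*(\tilde uQ)=
\begin{cases}0,&Q=\emptyset,\\ e^{\hbar(K_w^2+2K_w\cdot k_\ell)}\,\ell\,(w*R),&Q=\ell R.\end{cases}\label{tel}
\end{equation}
Indeed, the terms beginning with a letter $j$ of $w$ cancel between the cuts just before and just after $j$.

At order $\hbar$, the first case expresses $K_w^2\,w$ through brackets $\{v,\tilde u\}$ of shorter gluon words, modulo shuffles. Now use
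\[
\{\{v,\tilde u\},Q\}=\{v,\{\tilde u,Q\}\}-\{\tilde u,\{v,Q\}\}.
\]
Induction on $|w|$, starting from Eq.~(\ref{fund}), gives $F((w\circ Q)\ell')=0$ for all $w$ and $Q$. So $F$ annihilates the order-$\hbar$ part of the left side of Eq.~(\ref{tel}). The second case then yields Eq.~(\ref{gen}).

\emph{The third point} is an identity for $G$. For a block $\alpha=\ell\alpha_0\ell_1$, let $U_u\alpha=\ell\,(u\sh\alpha_0)\,\ell_1$. Let $V_u\alpha$ be the same sum with weights $\sum_{i\in u}2k_i\cdot X_i$. Then
\begin{equation}
\sum_{\lambda=uv}G_v(\omega)\big[(K^2_{\alpha u}-\omega)U_u-V_u\big]\alpha=(K^2_{\alpha\lambda}-\omega)\,U_\lambda\alpha .\label{lem}
\end{equation}

This is trivial for $\lambda=\emptyset$. For $\lambda=1\cdots h$, fix a word $\sigma$ and let $e$ be the largest number such that $1,\dots,e$ occur in that order in $\sigma$. The cut $u=1\cdots l$ contributes to $\sigma$ only for $l\le e$. Its coefficient is $(\zeta_l-y_1-\dots-y_l)f_l$, where $f_l$ is the product $g_l=\prod_{j>l}\phi_j$ with $\eta_l^+$ set to zero. From Eq.~(\ref{G}),
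\[
f_e=g_e,\qquad f_l=g_l-g_{l+1}\quad(1\le l<e),\qquad \zeta_lf_l=(y_{l+1}-\eta^-_{l+1}\zeta_{l+1})g_{l+1}\quad(0\le l<e).
\]
The first two relations give $\sum_l(y_1+\dots+y_l)f_l=\sum_{j\le e}y_jg_j$. The first and third give $\sum_l\zeta_lf_l=\sum_{j\le e}y_jg_j+(1-\eta_e^-)\zeta_eg_e$. The difference is $\zeta_h$ if $e=h$ and zero otherwise, which is Eq.~(\ref{lem}).

\emph{The last point} is to solve the relations. Apply Eq.~(\ref{gen}) to the word $\beta$, with $\ell R\ell'=\alpha\gamma$. The gluons split as $\beta=uvw$, with $u$ inside $\alpha$, $v$ between the blocks and $w$ inside $\gamma$. The weights of $v$ add up to $K^2_{\alpha uv}-K^2_{\alpha u}$. Momentum conservation then gives
\begin{multline}
\sum_{\beta=uvw}\Big\{F\big([V_u\alpha]\,v\,[U_w\gamma]\big)-F\big([U_u\alpha]\,v\,[V'_w\gamma]\big)\\
+(K^2_{w\gamma}-K^2_{\alpha u})\,F\big([U_u\alpha]\,v\,[U_w\gamma]\big)\Big\}=0,\label{tri}
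\end{multline}
where $V'$ is the mirror image of $V$.

The term $v=\beta$ is $(K_\gamma^2-K_\alpha^2)F(\alpha\beta\gamma)$, and all other terms have a shorter middle word. The amplitudes with empty middle word therefore fix the solution uniquely. That solution is
\begin{equation}
F(\alpha\beta\gamma)=\sum_{\beta=\lambda\rho}F\big([G_\lambda(\omega)\alpha]\,[G'_\rho(\omega)\gamma]\big)\Big|_{\omega=K^2_{\alpha\lambda}} .\label{two}
\end{equation}
To verify it, insert it into Eq.~(\ref{tri}) and collect the terms in which the same cut $\beta=\lambda\rho$ separates the final blocks. Split the last coefficient as $(K^2_{w\gamma}-\omega)-(K^2_{\alpha u}-\omega)$. Each resulting piece contains the left side of Eq.~(\ref{lem}) or its mirror image. Both vanish, because $\omega=K^2_{\alpha\lambda}=K^2_{\rho\gamma}$. The same argument proves Eq.~(\ref{two}) for $C$.

In the ordering $\alpha\gamma$, planarity forbids emission from the chosen line, so $F(\alpha\gamma)=C(\alpha\gamma)/(K_\alpha^2-m^2)$. Together with Eq.~(\ref{two}) this proves Eq.~(\ref{fact}).

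Next we have
\begin{equation}
\sum_{\beta=uv}F\Big(\big[\big((K^2_{\alpha u}-m^2)U_u-V_u\big)\alpha\big]\,v\,\gamma\Big)=\sum_{\beta=uv}C\big([U_u\alpha]\,v\,\gamma\big).\label{eom}
\end{equation}
To see this, insert Eq.~(\ref{fact}) on the left. At a fixed cut, Eq.~(\ref{lem}) with $\omega=K^2_{\alpha\lambda}$ lets us replace the operator acting on $\alpha$ by $(\omega-m^2)U_u$. The denominator cancels, and Eq.~(\ref{two}) for $C$ gives the right side.

The system (\ref{eom}) is triangular in $|\beta|$, with diagonal entries $K_\alpha^2-m^2$, so it has a unique solution. By Eq.~(\ref{lem}) with $\omega=m^2$, the right side of Eq.~(\ref{main}) solves it. This proves Eq.~(\ref{main}).

\subsection{The four basic diagrams for gluon-gluon fusion}

For two quark lines, write $F(\kappa|\beta|\kappa')$ for the ordering $(c,\kappa,\bar c,\beta,b,\kappa',\bar b)$. Up to a phase, the ladder decomposition [22,26] along the path from $c$ to $\bar b$ reads
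\begin{equation}
M=g_s^{n+2}\sum_{\kappa,\beta,\kappa'}\big(t_\kappa\,[t_{\beta_1},[t_{\beta_2},\cdots T^a]]\big)_{c\bar c}\,\big(T^at_{\kappa'}\big)_{b\bar b}\;F(\kappa|\beta|\kappa').\label{col}
\end{equation}

Now take $n=2$. Let $s=2k_1\cdot k_2$ and $a_{ri}=2p_r\cdot k_i$ for $r\in\{c,\bar c,b,\bar b\}$. The contracted skeleton without gluons is $\Gamma=(\bar u_c\gamma^\mu v_{\bar c})(\bar u_b\gamma_\mu v_{\bar b})$. For $r\neq r'$, let $D_{rr'}$ be $\Gamma$ with gluon 1 attached to leg $r$ and gluon 2 to leg $r'$, by the replacements
\begin{equation}
\bar u_r\to\bar u_r\,\frac{2p_r\cdot\ep_i+\slashed\ep_i\slashed k_i}{a_{ri}},\qquad
v_r\to\frac{2p_r\cdot\ep_i+\slashed k_i\slashed\ep_i}{a_{ri}}\,v_r .\label{D}
\end{equation}
Apart from a sign and the scalar photon propagator, these are twelve ordinary QED diagrams.

The complete amplitude follows from them in three steps. Each formula also holds with the two gluons interchanged, which sends $D_{rr'}$ to $D_{r'r}$. First form
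\begin{equation}
\begin{gathered}
Z_r^1=-\sum_{r'\ne r}a_{r'2}D_{rr'}-(\ep_1\cdot\ep_2)\Gamma,\qquad
Z_r^2=-\sum_{r'\ne r}a_{r'1}D_{r'r}-(\ep_1\cdot\ep_2)\Gamma,\\
E_r^{12}=\frac{(a_{r1}+s)Z_r^1-a_{r2}Z_r^2}{s\,(a_{r1}+a_{r2}+s)} .
\end{gathered}\label{E}
\end{equation}
The contracted amplitudes are then
\begin{equation}
\begin{aligned}
C(12||)&=E_c^{12}-D_{c\bar c}+E_{\bar c}^{21}, &C(1||2)&=D_{cb}-D_{c\bar b}-D_{\bar cb}+D_{\bar c\bar b},\\
C(|12|)&=E_{\bar c}^{12}-D_{\bar cb}+E_b^{21}, &C(1|2|)&=D_{c\bar c}-D_{cb}+D_{\bar cb}-E_{\bar c}^{12}-E_{\bar c}^{21},\\
C(||12)&=E_b^{12}-D_{b\bar b}+E_{\bar b}^{21},\quad &C(|1|2)&=D_{\bar cb}-D_{\bar c\bar b}+D_{b\bar b}-E_b^{12}-E_b^{21}.
\end{aligned}\label{C}
\end{equation}
Finally, with $z_w=(p_c+p_{\bar c}+K_w)^2$ and $z_0=(p_c+p_{\bar c})^2$,
\begin{equation}
\begin{aligned}
F(12||)&=\frac{C(12||)}{z_{12}},\qquad F(1||2)=\frac{C(1||2)}{z_1},\qquad F(||12)=\frac{C(||12)}{z_0},\\
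F(|1|2)&=\frac{C(|1|2)}{z_0}+\frac{a_{c1}C(1||2)}{z_0z_1},\\
F(1|2|)&=\frac{C(1|2|)}{z_1}+\frac{(a_{c2}+s)C(12||)+a_{c2}C(21||)}{z_1z_{12}},\\
F(|12|)&=\frac{C(|12|)}{z_0}+\frac{a_{c1}C(1|2|)}{z_0z_1}\\
&\quad+\frac{a_{c1}(a_{c2}+s+z_1)C(12||)+(a_{c1}-z_1)a_{c2}C(21||)}{z_0z_1z_{12}} .
\end{aligned}\label{F}
\end{equation}

We derive these in reverse order. Equation~(\ref{F}) is Eq.~(\ref{main}) written out. Equation~(\ref{C}) lists the planar diagrams of the contact vertex: each gluon is emitted from the neighbouring leg on its left with sign $+$, or on its right with sign $-$. In that list $E_r^{12}$ stands for both gluons on leg $r$, with gluon 1 outermost and the three-gluon vertex included. It remains to show that this quantity is given by Eq.~(\ref{E}).

For a quark leg of momentum $p$, put $l=p+k_1$ and $S(l)=(\slashed l-m)^{-1}$. Then $E_r^{12}$ is $\Gamma$ with $\bar u$ replaced by $W_{12}$, where
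\begin{equation}
\begin{gathered}
W_1=\bar u\,\slashed\ep_1S(l),\qquad W_{12}=\big[W_1\slashed\ep_2+\bar u\slashed B(12)\big]S(l+k_2),\\
sB(12)=2(k_1\cdot\ep_2)\ep_1-2(k_2\cdot\ep_1)\ep_2-(\ep_1\cdot\ep_2)(k_1-k_2)=-sB(21).
\end{gathered}\label{W}
\end{equation}
With $O=2l\cdot\ep_2+\slashed\ep_2\slashed k_2$, these spinors satisfy
\begin{equation}
(a_{r2}+s)W_{12}+a_{r2}W_{21}=W_1O-(\ep_1\cdot\ep_2)\bar u .\label{leg}
\end{equation}
To prove this, multiply on the right by $\slashed l+\slashed k_2-m$ and use
\[
O(\slashed l+\slashed k_2-m)=(\slashed l-m)O+(a_{r2}+s)\slashed\ep_2 .
\]
The terms with $W_1\slashed\ep_2$ cancel. What remains is $\bar u$ times the identity
\[
s\slashed B(12)=2(k_1\cdot\ep_2)\slashed\ep_1+[\slashed\ep_1,\slashed\ep_2\slashed k_2]-(\ep_1\cdot\ep_2)(\slashed k_1+\slashed k_2),
\]
which follows from Eq.~(\ref{W}). Charge conjugation gives the same relation for antiquark legs.

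Now sum the insertion $O$ over all four legs, each with its own momentum. The momentum terms add up to $-2k_2\cdot\ep_2=0$. The spin terms cancel because
\[
[\slashed\ep_2\slashed k_2,\gamma^\mu]\otimes\gamma_\mu+\gamma^\mu\otimes[\slashed\ep_2\slashed k_2,\gamma_\mu]=0 .
\]
So $W_1O$ on leg $r$ contributes $-\sum_{r'\neq r}a_{r'2}D_{rr'}$. The idea of moving a gluon from one line to another in this way is already behind the two constraints of Ref.~[4]. Equation~(\ref{leg}) and its image under gluon interchange become
\[
(a_{r2}+s)E_r^{12}+a_{r2}E_r^{21}=Z_r^1,\qquad a_{r1}E_r^{12}+(a_{r1}+s)E_r^{21}=Z_r^2 .
\]
Their determinant is $s(a_{r1}+a_{r2}+s)$, and their solution is Eq.~(\ref{E}).

As a check, set $\ep_1=k_1$ and let $\Gamma_r$ be $\Gamma$ with only gluon 2 attached to leg $r$. Then $D_{rr'}=\Gamma_{r'}$, and Eq.~(\ref{E}) gives $E_r^{12}=(k_1\cdot\ep_2)\Gamma/s$ and $E_r^{21}=\Gamma_r-(k_1\cdot\ep_2)\Gamma/s$. Every amplitude in Eq.~(\ref{C}) vanishes separately, as gauge invariance requires.

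The term $(\ep_1\cdot\ep_2)\Gamma$ can be removed for every helicity configuration. For equal outgoing helicities take a common reference momentum. For opposite helicities take $k_2$ as the reference momentum of gluon 1. In both cases $\ep_1\cdot\ep_2=0$, and only the twelve $D_{rr'}$ remain. Under the two symmetries used in Refs.~[2,4], interchange of the gluons and of the quark lines, they reduce to four basic diagrams:
\begin{equation}
D_{c\bar c},\qquad D_{cb},\qquad D_{c\bar b},\qquad D_{\bar c\bar b}.
\end{equation}

\subsection{The structure and the cost of the calculation}

One spin configuration requires the eight spinors of Eq.~(\ref{D}) and twelve evaluations of the same function $\Gamma$. Everything else is scalar algebra, with coefficients computed once per phase-space point. All denominators in Eqs.~(\ref{D})--(\ref{F}) are Feynman propagators of the original process.

For a colour-singlet $(c\bar b)$ pair, contract Eq.~(\ref{col}) with $\delta_{c\bar b}/\sqrt3$ and use $T^aYT^a=\frac12({\rm tr}\,Y-Y/3)$. This gives
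\begin{equation}
\begin{gathered}
M=\frac{g_s^4}{2\sqrt3}\big[Y_0\,{\rm tr}(t_1t_2)+Y_{12}\,t_1t_2+Y_{21}\,t_2t_1\big]_{b\bar c},\\
Y_{21}=3F(|12|)-\tfrac13\big[F(21||)+F(||21)+F(1||2)\big].
\end{gathered}
\end{equation}
Here $Y_0$ is the sum of all twelve $F$, and $Y_{12}$ follows by gluon interchange. With $Y_\pm=Y_{12}\pm Y_{21}$, the orthogonal colour structures $\delta^{ab}$, $d^{abc}T^c$ and $f^{abc}T^c$ give
\begin{equation}
\sum_{\rm colour}|M|^2=g_s^8\Big[\tfrac12\big|Y_0+\tfrac13Y_+\big|^2+\tfrac5{36}|Y_+|^2+\tfrac14|Y_-|^2\Big].
\end{equation}

The spin state is selected by replacing $v_{\bar b}\bar u_c$ with the usual projector. The identities hold for all on-shell momenta, so they may be differentiated in the relative momentum to obtain the $P$-wave states. The colour-octet states and the diquarks of GENXICC need the same twelve amplitudes with other projectors, antisymmetrized for identical quarks.

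Equation~(\ref{main}) also covers processes outside the original reduction. One is $gg\to(c\bar b)\,b\bar c\,g$, which has $n=3$. Another is gluon fusion into three heavy pairs, which is needed for triply heavy baryons. For $n\ge3$, self-couplings among the external gluons remain inside the process-independent currents $B(w)$. We have removed those as well only for $n=2$.

\section{Summary}

We have shown that emission from any internal line of a multi-quark skeleton is fixed in closed form by the amplitudes in which that line is contracted. The result holds for all masses, helicities and gluon multiplicities, and it introduces no unphysical pole. With two quark lines, the QCD amplitude is thereby determined by photon exchange alone. For the subprocess that dominates $B_c$, $\Xi_{cc}$, $\Xi_{bc}$ and $\Xi_{bb}$ production, four QED diagrams replace the seven basic diagrams left by the earlier reduction, and the extra terms disappear. These results are analytic. They have not been implemented in a generator, and we make no claim about running time.

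\end{document}
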